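\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{reftheorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Dil}{Dil}

\title[Rational homotopy invariants of every order]{Rational homotopy invariants of every order for Lipschitz maps from an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We estimate the rational homotopy invariants of every order for Lipschitz maps from an $n$-dimensional ellipse to a wedge of spheres, or to any coformal target. The estimates are sharp up to a factor independent of the ellipse, and they determine the least Lipschitz constant in each homotopy class up to such a factor. The sharp estimate is a maximum of monomials in the principal axes. We show that this fails for some other simply connected targets. We also obtain new lower bounds for the $k$-dilation of maps between ellipses.
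\end{abstract}

\maketitle

This paper asks which homotopy classes can be represented by maps from an ellipse with a given Lipschitz constant. Throughout, $n\ge 2$ and $E$ is the ellipse $\{X\in\R^{n+1} : \sum_{i=0}^n (X_i/E_i)^2=1\}$ with principal axes $E_0\le \dots\le E_n$. We want answers whose constants do not depend on the axes.

Gromov \cite{Gr1}, \cite{Gr2} bounded rational homotopy invariants by means of isoperimetric inequalities. Guth \cite{G1} computed the isoperimetric constants of $E$ and found that Gromov's bound is sharp for first-order linking invariants. At the second order it can be far from sharp, and Guth used directional isoperimetric inequalities to find the right bound for a second-order linking invariant $L_2$.

\begin{reftheorem} (Guth, \cite{G2}) Let $2\le k_1\le k_2\le k_3$ and $k_1+k_2+k_3=n+2$. Every $L$-Lipschitz map $F:E\to S^{k_1}\vee S^{k_2}\vee S^{k_3}$ satisfies
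$$|L_2(F)|\le C(n)\,E_{k_3}E_{n-k_1+1}\Vol(E)L^{n+2}.$$
For $L>C(n)E_1^{-1}$ this is sharp up to a constant factor.
\end{reftheorem}

Much has been learned since then about a fixed domain. Manin \cite{M} found the sharp power of $L$ for symmetric targets, and Berdnikov and Manin \cite{BM} found it for all scalable targets, including wedges of spheres. Elliott \cite{El} used iterated integrals of length $r$ to get upper bounds of the form $CL^{n+r-1}$. The constants in these results depend on the domain. As far as I know, Guth's theorem is the highest order at which the sharp dependence on the ellipse has been found. We will treat every invariant of every order, and a much larger class of targets.

Let $Y$ be a compact simply connected Riemannian manifold, possibly with boundary, or a finite wedge of unit spheres of dimensions at least 2. By a rational homotopy invariant we mean a homomorphism $\lambda:\pi_n(Y)\to\R$. Fix finitely many classes $\alpha_i\in\pi_{k_i}(Y)$ which generate $\bigoplus_{j\le n}\pi_j(Y)\otimes\R$ under linear combinations and Whitehead products. For a wedge, we take the inclusions of the spheres. A word $w=(i_1,\dots,i_r)$ of length $r\ge1$ defines a bracket
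$$[w]=[\cdots[[\alpha_{i_1},\alpha_{i_2}],\alpha_{i_3}],\dots,\alpha_{i_r}].$$
The bracket of the first $l$ letters has dimension $n_l=k_{i_1}+\dots+k_{i_l}-l+1$. Let $W$ be the finite set of words with $n_r=n$. By the Jacobi identity, their brackets span $\pi_n(Y)\otimes\R$. For $w\in W$ we put
$$V_w(E,L)=E_{n_1}E_{n_2}\cdots E_{n_{r-1}}\Vol(E)L^{n+r-1}.$$

We call $Y$ \emph{coformal through dimension $n$} if its minimal model can be chosen with a purely quadratic differential on the generators of degree at most $n$. This holds for every $n$ if $Y$ is a wedge or product of spheres, or a closed simply connected 4-manifold with $b_2\ge2$ (see \cite{NM}). For degree reasons, it also holds for every $(k-1)$-connected $Y$ when $n\le 3k-2$.

\begin{introtheorem} Suppose that $Y$ is coformal through dimension $n$. Let $F:E\to Y$ be $L$-Lipschitz, with $L\ge E_1^{-1}$. Then every rational homotopy invariant $\lambda$ satisfies
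$$|\lambda(F)|\le C(n,Y)\max_{w\in W}|\lambda([w])|\,V_w(E,L).$$
If $\pi_j(Y)\otimes\R=0$ for $j<k$, it is enough to assume that $F$ is smooth with $k$-dilation at most $L^k$. If $Y$ is a wedge of spheres, both statements hold for all $L>0$.
\end{introtheorem}

Here the $k$-dilation is $\Dil_k(F)=\sup|\Lambda^k dF|$. The next theorem shows that these inequalities are sharp, and that there are essentially no other restrictions on the class of $F$. Let
$$K(E,L)=\Big\{\sum_{w\in W}t_w[w] : |t_w|\le V_w(E,L)\Big\}\subset\pi_n(Y)\otimes\R.$$

\begin{introtheorem} Let $L\ge E_1^{-1}$. Every class in $\pi_n(Y)$ whose real image lies in $K(E,L)$ is represented by a $C(n,Y)L$-Lipschitz map from $E$. In particular, if $L\ge C(n,Y)E_1^{-1}$, then for every $\lambda$ there is an $L$-Lipschitz map $F:E\to Y$ with
$$|\lambda(F)|\ge c(n,Y)\max_{w\in W}|\lambda([w])|\,V_w(E,L).$$
\end{introtheorem}

\begin{cor} Suppose that $Y$ is coformal through dimension $n$, and let $\xi\in\pi_n(Y)$ be non-zero. Up to a factor $C(n,Y)$, the least Lipschitz constant of a map $E\to Y$ in the class $\xi$ equals the least $L\ge E_1^{-1}$ for which $K(E,L)$ contains the real image of $\xi$.
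\end{cor}

For example, take the wedge of three spheres in Guth's theorem. The invariant $L_2$ vanishes on brackets that omit a letter, and it is $\pm1$ on $[[\alpha_3,\alpha_2],\alpha_1]$. The word $(3,2,1)$ has the largest $V_w$ among the six orderings, with $n_1=k_3$ and $n_2=n-k_1+1$, so we recover his theorem. The six brackets span a plane, and the theorems already say something new there. An invariant which is non-zero on this plane, but vanishes on $[[\alpha_3,\alpha_2],\alpha_1]$ and on brackets that omit a letter, has the smaller sharp factor $E_{k_3}E_{n-k_2+1}$.

Here is the idea of the upper bound. A rational homotopy invariant is computed by repeatedly multiplying differential forms and taking primitives, and a primitive may cost a factor as large as $E_{n-1}$. We view $E$ as a family of circles of length about $E_1$ over an $(n-1)$-dimensional rectangle. First we deform the forms until they are constant along these circles. Each primitive in this step costs only $E_1$. Since $dt\wedge dt=0$, where $t$ is the circle coordinate, the invariant of the new forms is linear in their $dt$-components. Its coefficients solve a triangular system of equations on the rectangle, with no boundary conditions. The equation belonging to a $j$-dimensional homotopy class can be solved at the cost $E_j$, and these costs multiply to give $V_w$.

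It is natural to hope that for every simply connected target the sharp bound is a maximum of monomials. Berdnikov and Manin \cite{BM} showed that, even for a round sphere, the expected power of $L$ need not be attained up to a constant. One might still hope for such a formula up to small errors. Our method does give an upper bound for every target (Proposition 3.3), with the following consequences.

\begin{introtheorem} Let $Y$ be any simply connected target as above, let $\lambda$ be a rational homotopy invariant, and let $L\ge C(n,Y)E_1^{-1}$. Write $M(E,L)$ for the largest value of $|\lambda(F)|$ among $L$-Lipschitz maps $F:E\to Y$. The constants below depend only on $n$, $Y$ and $\lambda$.

(a) Suppose that $2\le k\le n$ and $\pi_j(Y)\otimes\R=0$ for $j<k$. Let $\ell=\lfloor (n-k)/(k-1)\rfloor$. Then
$$M(E,L)\lesssim \Vol(E)L^{n+\ell}\prod_{i=1}^{\ell}E_{n-i(k-1)}.$$
For each $n$ and $k$, there is a wedge of spheres with an invariant for which this is sharp.

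(b) Suppose that all generators of degree less than $n$ in the minimal model of $Y$ are closed, and that $\lambda$, viewed as a generator of degree $n$, is not closed. Let $j$ be the largest degree of a generator occurring in $d\lambda$. Then $M(E,L)\sim E_j\Vol(E)L^{n+1}$.
\end{introtheorem}

For instance, the sharp bound for maps from a $(2m+1)$-dimensional ellipse to $\mathbb{CP}^m$ is $E_2\Vol(E)L^{2m+2}$. In general, however, the hope is false, and it fails by a power of the axes.

\begin{introtheorem} There is a formal simply connected target $Y$ and an invariant $\lambda:\pi_{17}(Y)\to\R$ such that, for every 17-dimensional ellipse and every $L\ge CE_1^{-1}$,
$$M(E,L)\sim \min(E_8E_{10},\,E_6E_{13})\Vol(E)L^{19}.$$
This function is not comparable to any finite maximum of monomials in $L,E_0,\dots,E_{17}$, even with real exponents.
\end{introtheorem}

We do not determine the sharp bound for an arbitrary non-coformal target.

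Guth's motivation was to estimate the $k$-dilation of maps between ellipses. Each order of invariant gives further inequalities for that problem.

\begin{introtheorem} Let $\Phi:E\to E'$ be a smooth map of degree $D$ between $n$-dimensional ellipses, and put $Q_i=E_i'/E_i$. Let $k\ge2$, and let $0=s_0<s_1<\dots<s_r=n-1$ be integers with $s_l-s_{l-1}\ge k-1$ for all $l$ and $s_{p+q}\le s_p+s_q$ whenever $p+q\le r$. Then
$$\Dil_k(\Phi)\ge c(n)\big[\,|D|\,Q_{s_1+1}\cdots Q_{s_{r-1}+1}\,Q_1\cdots Q_n\big]^{\frac{k}{n+r-1}}.$$
\end{introtheorem}

The case $r=2$ is in \cite{G1}, and the case $r=3$ with non-increasing gaps is in \cite{G2}. For $n=5$ and $s_l=l$, we get $\Dil_2(\Phi)^4\gtrsim|D|\,Q_1Q_2^2Q_3^2Q_4^2Q_5$. If $D=1$ and $(Q_1,\dots,Q_5)=(T^{-5},T,T,T,1)$ with $T$ large, this gives $\Dil_2(\Phi)\gtrsim T^{1/4}$, whereas the lower bounds in those two papers stay bounded.

\section{Background}

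We begin with some conventions. The constants in $\lesssim$ and $\sim$ may depend on $n$, on $Y$, and on the choices we fix for $Y$, such as the $\alpha_i$. They never depend on $E$ or $L$, and they depend on $\lambda$ only in the proofs of Theorems 3 and 4. The norm $\|\cdot\|$ of a form is the supremum norm.

A map to a wedge is called smooth if it is continuous, and smooth off the preimage of the basepoint. A wedge is Lipschitz homotopy equivalent to a compact manifold with boundary, by a map which is smooth on each sphere and constant near the basepoint. So we may assume that $Y$ is a manifold whenever we use forms. Lipschitz maps can be smoothed at the cost of a constant factor.

Scaling $E$ by $L$ reduces the case $L\ge E_1^{-1}$ to the case $L=1$, $E_1\ge1$. Rounding the axes up changes the metric by at most a factor of 2. So, unless $L$ is mentioned, \emph{we assume that $L=1$ and that $E_1,\dots,E_n$ are positive integers.} For the lower bounds it is enough to construct maps with Lipschitz constant at most $C$, since we can apply the construction with $L/C$ in place of $L$.

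\vskip5pt
{\bf The double of a rectangle}
\vskip5pt

Let $S_j$ be the double of $[0,E_1]\times\dots\times[0,E_j]$, and let $S=S_n$. The ellipse $E$ is $C(n)$-bilipschitz to $S$ (see \cite{G1}), and $\Vol(E)\sim E_1\cdots E_n$. To pull back forms, we use the map $S\to E$ given by
$$X_0=\pm E_0\prod_{l\ge1}\cos\theta_l,\qquad X_i=E_i\sin\theta_i\prod_{l>i}\cos\theta_l,\qquad \theta_l=\pi\Big(\frac{x_l}{E_l}-\frac12\Big).$$
The sign distinguishes the two sheets of $S$. With suitable orientations this map has degree 1. It is smooth on each sheet, and it is $C(n)$-Lipschitz because $X_i$ depends only on the $x_l$ with $l\ge i$.

Let $B=[0,E_2]\times\dots\times[0,E_n]$. Put $t=x_1$ on one sheet and $t=-x_1$ on the other. Then $S$ is the quotient of $(\R/2E_1\mathbb{Z})\times B$ which identifies $(t,x)$ with $(-t,x)$ for $x\in\partial B$. We write $\Omega(S)$ for the piecewise smooth forms on $S$: forms which are smooth on each sheet, and whose two pullbacks to each face of the rectangle agree.

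\vskip5pt
{\bf Minimal models}
\vskip5pt

By a \emph{model} we mean a free graded commutative differential algebra $(\Lambda U,d)$ over $\R$, where $U=U^2\oplus\dots\oplus U^n$ is finite dimensional and each $du$ is a sum of products of at least two generators. The \emph{generators} are a fixed homogeneous basis of $U$. We write $|u|$ for the degree of $u$ and $u^*$ for the dual basis vector. Only generators of degree less than $|u|$ occur in $du$. Homomorphisms are required to commute with $d$. A homotopy of homomorphisms $\Lambda U\to\Omega(S)$ is a homomorphism to the piecewise smooth forms on $S$ times an interval.

We use the following standard facts from Sullivan's theory (\cite{S}, \cite{GM}, \cite{FHT}).

\vskip3pt
(A) Each homomorphism $\varphi:\Lambda U\to\Omega(S)$ is homotopic to a homomorphism $\varphi'$ which vanishes on the generators of degree less than $n$. The functional $[\varphi]$ on $U^n$ defined by $[\varphi](\lambda)=\int_S\varphi'(\lambda)$ is a complete invariant of the homotopy class of $\varphi$.

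(B) The generators of degree at most $n$ in the minimal model of $Y$ form a model, with a homomorphism $\mu:\Lambda U\to\Omega(Y)$. We have $U^j=\mathrm{Hom}(\pi_j(Y),\R)$, and $\lambda(F)=[F^*\mu](\lambda)$ for $\lambda\in U^n$ and piecewise smooth $F:S\to Y$.

(C) The quadratic part of $d$ is dual to the Whitehead product, up to signs depending only on the degrees (\cite{FHT}, Proposition 13.16).
\vskip3pt

We call $\varphi$ \emph{bounded} if $\|\varphi(u)\|\lesssim1$ for each generator $u$. A smooth 1-Lipschitz map $E\to Y$, pulled back to $S$, gives a bounded homomorphism. So does a smooth map with $k$-dilation at most 1, if there are no generators of degree less than $k$. Indeed, $\Dil_k\le1$ implies $\Dil_j\le1$ for $j\ge k$, as one sees from the singular values.

The lower bounds in Theorems 3(b) and 4 use a converse, Manin's shadowing principle. It is not needed for our other results.

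\begin{reftheorem} (Manin, \cite{M}; see also \cite{BMW}, Theorem 6.1) Let $X$ be a finite $n$-dimensional simplicial complex with the standard metric on each simplex. Suppose that $\varphi:\Lambda U\to\Omega(X)$ is homotopic to $F^*\mu$ for a map $F:X\to Y$, and that $\|\varphi(u)\|\le A$ for every generator. Then $F$ is homotopic to a map with Lipschitz constant at most $C(n,Y,\mu,A)$.
\end{reftheorem}

\section{Averaging in the shortest direction}

Let $\Omega_0(B)$ be the space of smooth forms on $B$ whose pullback to each face vanishes. Both $\Omega(B)$ and $\I=dt\wedge\Omega_0(B)$ are subspaces of $\Omega(S)$. We call a form \emph{reduced} if it lies in $\Omega(B)\oplus\I$. The reduced forms make up a differential subalgebra, in which $\I$ is a differential ideal with $\I\wedge\I=0$. In this section we homotope a bounded homomorphism into this subalgebra. We start with a single form.

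\begin{lemma} Suppose that $\gamma\in\Omega(S)$ and that $d\gamma$ is reduced. Then $\gamma=\gamma^{red}+d\zeta$, where $\gamma^{red}$ is reduced, the pullback of $\zeta$ to $\{t=0\}$ vanishes, and
$$\|\gamma^{red}\|\lesssim\|\gamma\|,\qquad \|\zeta\|\lesssim E_1\|\gamma\|.$$
\end{lemma}

\proof Write $\gamma=\gamma_t+dt\wedge\gamma_t'$, where $\gamma_t$ and $\gamma'_t$ are forms on $B$. The family $\gamma_t$ is continuous and periodic in $t$. Define
$$b=\frac1{2E_1}\int_{-E_1}^{E_1}\gamma'_t\,dt,\qquad \zeta_t=\int_0^t(\gamma'_\tau-b)\,d\tau.$$
The family $\zeta_t$ is also continuous and periodic. After pulling back to a face of $B$ we have $\gamma'_{-t}=-\gamma'_t$, and hence $b=0$ and $\zeta_{-t}=\zeta_t$ there. So $b\in\Omega_0(B)$, and the $\zeta_t$ define a form $\zeta$ on $S$ with no $dt$-component.

Let $d_B$ be the exterior derivative on $B$. The $dt$-component of $d\gamma$ is $\partial_t\gamma_t-d_B\gamma'_t$. It is independent of $t$ by hypothesis, so it equals its average $-d_Bb$. Integrating, we get $\gamma_t=\gamma_0+d_B\zeta_t$. Therefore
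$$d\zeta=d_B\zeta_t+dt\wedge(\gamma'_t-b)=\gamma-(\gamma_0+dt\wedge b).$$
We take $\gamma^{red}=\gamma_0+dt\wedge b$. The two bounds follow from the formulas. \endproof

Define the \emph{depth} $\delta(u)$ of a generator by induction. If $du=0$, then $\delta(u)=0$. Otherwise, $\delta(u)$ is the largest value of $1+\delta(u_1)+\dots+\delta(u_p)$ over the monomials $u_1\cdots u_p$ occurring in $du$.

On the product of $S$ with an interval $0\le s\le s_0$, let $J$ be integration along the interval:
$$J(\omega_s+ds\wedge\omega'_s)=\int_0^s\omega'_\sigma\,d\sigma.$$
If $\omega$ is closed, then $dJ\omega=\omega-\omega|_{s=0}$. The next proof uses $J$ to build a homotopy one generator at a time, as in \cite{GM} and \cite{M}.

\begin{prop} Every bounded homomorphism $\varphi:\Lambda U\to\Omega(S)$ is homotopic to a homomorphism $\psi=a+\beta$, where $a$ takes values in $\Omega(B)$, $\beta$ takes values in $\I$, and each generator satisfies
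$$\|a(u)\|\lesssim1,\qquad \|\beta(u)\|\lesssim E_1^{\delta(u)}.$$
\end{prop}

\proof We construct a homomorphism $\Psi$ to the forms on $S\times[0,E_1]$ with four properties.

1. At $s=0$ it equals $\varphi$.

2. At $s=E_1$ its values are reduced.

3. Its pullback to $\{t=0\}\times[0,E_1]$ is the constant homotopy of $\varphi|_{t=0}$.

4. $\|\Psi(u)\|\lesssim E_1^{\delta(u)}$ for each generator $u$.

Suppose that $\Psi$ has been defined on the generators of degree less than $|u|$. Then $\Psi(du)$ is defined and closed. Put $\Gamma=\varphi(u)+J\Psi(du)$. We have $d\Gamma=\Psi(du)$. Since $J$ costs a factor $E_1$, the definition of depth gives $\|\Gamma\|\lesssim E_1^{\delta(u)}$.

By property 2, the form $\gamma=\Gamma|_{s=E_1}$ has reduced differential. Take $\zeta$ from Lemma 2.1, and define
$$\Psi(u)=\Gamma-d(s\zeta/E_1).$$
Then $d\Psi(u)=\Psi(du)$, and properties 1 and 2 hold for $u$. On $\{t=0\}\times[0,E_1]$, the form $\Psi(du)$ has no $ds$-component, so both $J\Psi(du)$ and $\zeta$ pull back to zero. This gives property 3. Property 4 holds because $\|\zeta\|/E_1$ and $\|d\zeta\|$ are both $\lesssim\|\gamma\|$.

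Let $\psi$ be the restriction of $\Psi$ to $s=E_1$. By property 3, its component in $\Omega(B)$ is $a=\varphi|_{t=0}$, which is bounded. Property 4 then bounds $\beta=\psi-a$. \endproof

\section{A linear formula for homotopy invariants}

We need one inequality on the rectangle $B$. It is a version for forms of Guth's filling estimate for absolute cycles (\cite{G2}, Proposition 2.1).

\begin{lemma} For $2\le j\le n$, there is a linear operator $h$ on the closed $(n-j+1)$-forms on $B$ with $dh\omega=\omega$ and $\|h\omega\|\lesssim E_j\|\omega\|$.
\end{lemma}

\proof Let $p_1$ be the identity of $B$, and let $p_i:B\to B$ set $x_2,\dots,x_i$ equal to zero. Let $J_i$ be integration in the $x_i$ direction, starting from $x_i=0$. For closed $\omega$ we have $dJ_ip_{i-1}^*\omega=p_{i-1}^*\omega-p_i^*\omega$. The image of $p_j$ has dimension $n-j$, so $p_j^*\omega=0$. We take $h=\sum_{i=2}^jJ_ip_{i-1}^*$. \endproof

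Next we linearize the model. Let $\bar U$ be a copy of $U$ with the same grading, and let $x\mapsto\bar x$ be the degree zero derivation $\Lambda U\to\Lambda U\otimes\bar U$ sending $u$ to $\bar u$. (Up to a shift of degrees, this module is the linear part of the model of the free loop space in \cite{VS}.) For generators $u$ and $v$, define $P_{uv}\in\Lambda U$ by
$$\overline{du}=\sum_vP_{uv}\bar v.$$
So $P_{uv}$ is the partial derivative of $du$ with respect to $v$, taken from the right. It has degree $|u|+1-|v|$, and it vanishes unless $|v|<|u|$.

Extend $d$ to the module by the Leibniz rule and $d\bar u=\overline{du}$. The map $x\mapsto d\bar x-\overline{dx}$ is a derivation which vanishes on the generators, so it is zero. Taking $x=du$, we get
\begin{equation}\label{flat}
dP_{uv}=\sum_{u'}(-1)^{|u|-|u'|}P_{uu'}P_{u'v}.
\end{equation}

Now let $\psi=a+\beta$ be a homomorphism with reduced values, split as in Proposition 2.2. Because $\I$ is a differential ideal with square zero, $a$ is a homomorphism, and
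\begin{equation}\label{beta}
d\beta(u)=\sum_va(P_{uv})\wedge\beta(v).
\end{equation}

\begin{prop} Let $\psi=a+\beta$ be as above, and let $\lambda\in U^n$. Suppose that for each generator $v$ we have a form $\eta_v$ on $B$ of degree $n-|v|$. Suppose that $\eta_v$ is the constant $\lambda(v^*)$ when $|v|=n$, and that for all $v$
\begin{equation}\label{eta}
d\eta_v=-\sum_u(-1)^{n-|u|}\eta_u\wedge a(P_{uv}).
\end{equation}
Then
$$[\psi](\lambda)=\int_S\sum_v\eta_v\wedge\beta(v).$$
\end{prop}

\proof We contract $B$ to a point and carry $\beta$ along. Let $\rho:B\times[0,1]\to B$ be the map $\rho(x,s)=(1-s)x$, and let $\hat a=\rho^*a$. Let $\hat\I$ consist of the forms $dt\wedge b$, where $b$ is a form on $B\times[0,1]$ whose pullback to $\partial B\times[0,1]$ vanishes. We define a homotopy $\hat\psi=\hat a+\hat\beta$ by induction on the degree of the generators, setting
$$\hat\beta(u)=\beta(u)+J\big(\hat\psi(du)-\hat a(du)\big).$$
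By induction, the form to which $J$ is applied is closed, lies in $\hat\I$, and restricts to $d\beta(u)$ at $s=0$. So $\hat\beta(u)\in\hat\I$ and $d\hat\psi(u)=\hat\psi(du)$, as required.

Equations (\ref{beta}) and (\ref{eta}) hold for $\hat a$, $\hat\beta$ and $\rho^*\eta_v$. Together they show that $\sum_v\rho^*\eta_v\wedge\hat\beta(v)$ is closed on $S\times[0,1]$. At $s=1$, the forms $\rho^*\eta_v$ of positive degree pull back to zero, and so do the $\hat a(u)$. Let $\psi_1$ be the restriction of $\hat\psi$ to $s=1$. By Stokes' theorem,
$$\int_S\sum_v\eta_v\wedge\beta(v)=\int_S\psi_1(\lambda).$$

It remains to identify the right side with $[\psi_1](\lambda)$. The homomorphism $\psi_1$ sends the generators into $\I$. So it kills all products, and each $\psi_1(u)$ is closed. The cohomology of $\Omega_0(B)$ is $H^*(B,\partial B)$, which vanishes below degree $n-1$. Hence for $|u|<n$ we have $\psi_1(u)=d\zeta_u$ with $\zeta_u\in\I$. Send such a generator to $d((1-s)\zeta_u)$, and send each generator $u$ of degree $n$ to $\psi_1(u)$. All these forms are closed and divisible by $dt$, so this defines a homotopy. By (A), $[\psi](\lambda)=[\psi_1](\lambda)=\int_S\psi_1(\lambda)$. \endproof

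To estimate the $\eta_v$, we define an operator $T_m$ on $U^*$ for each monomial $m$ of positive degree in the generators, taken once up to sign:
$$T_mv^*=\sum_u(\text{coefficient of $m$ in $P_{uv}$})\,u^*.$$
It raises degree by $|m|-1\ge1$, and only finitely many $T_m$ are non-zero. Given $\lambda\in U^n$, we define a seminorm $N$ on each $(U^j)^*$ by downward induction:
\begin{equation}\label{N}
N(\xi)=|\lambda(\xi)|\ \text{ if } j=n,\qquad N(\xi)=E_j\sum_mN(T_m\xi)\ \text{ if } j<n.
\end{equation}
Terms with $T_m\xi=0$ are omitted. The following is our general upper bound.

\begin{prop} Let $\Lambda U$ be any model and let $\varphi:\Lambda U\to\Omega(S)$ be bounded. For every $\lambda\in U^n$,
$$|[\varphi](\lambda)|\lesssim\Vol(E)\sum_vE_1^{\delta(v)}N(v^*).$$
The constant is independent of $\lambda$.
\end{prop}

\proof Take $\psi=a+\beta$ from Proposition 2.2. We solve (\ref{eta}) by downward induction on $j=|v|$. The right side involves only forms already constructed. By the inductive hypothesis and (\ref{flat}), it is closed, since
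\begin{align*}
d\sum_u(-1)^{n-|u|}\eta_u\wedge a(P_{uv})
&=-\sum_{u,u'}(-1)^{|u|+|u'|}\eta_u\wedge a(P_{uu'}P_{u'v})+\sum_u\eta_u\wedge a(dP_{uv})\\
&=0.
\end{align*}
It has degree $n-j+1$, and we define $\eta_v$ by applying the operator $h$ of Lemma 3.1.

Extend $v^*\mapsto\eta_v$ to a linear map $\xi\mapsto\eta(\xi)$. Since $h$ is linear, for $\xi$ of degree $j<n$ we have
$$\eta(\xi)=h\Big(\sum_m(-1)^{n-j-|m|}\,\eta(T_m\xi)\wedge a(m)\Big).$$
The forms $a(m)$ have norm $\lesssim 1$, so $\|\eta(\xi)\|\lesssim E_j\sum_m\|\eta(T_m\xi)\|$. By induction, $\|\eta(\xi)\|\lesssim N(\xi)$. Now we apply Proposition 3.2 and the bound $\|\beta(v)\|\lesssim E_1^{\delta(v)}$. \endproof

\section{Dilations and invariants of every order}

In this section we prove Theorem 1.

\proof Choose the model of $Y$ with quadratic differential. Then $T_m=0$ unless $m$ is a single generator $u$, and (C) says that $T_u\xi=\pm[\xi,u^*]$.

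We will use the following consequence of the Jacobi identity. If $w$ and $w'$ are words, then $[[w],[w']]$ is a sum of terms $\pm[ww'']$, where $w''$ is a rearrangement of $w'$. This follows by induction on the length of $w'$ from $[x,[y,z]]=\pm[[x,y],z]\pm[[x,z],y]$.

For a word $w$ of length $r$ and dimension $n_r\le n$, put $e(w)=E_{n_1}\cdots E_{n_{r-1}}$. Let $G=\max_{w\in W}|\lambda([w])|e(w)$. We have to prove that $|\lambda(F)|\lesssim G\Vol(E)$.

First we claim that every word of dimension $j\le n$ satisfies
\begin{equation}\label{claim}
e(w)N([w])\lesssim G.
\end{equation}
For $j=n$ this is the definition of $G$. Suppose that $j<n$ and that the claim holds in higher dimensions. Each $u^*$ is a fixed linear combination of brackets. So each $T_u[w]$ is a fixed linear combination of brackets $[ww'']$ of dimension at most $n$, with $w''$ non-empty. The product $e(ww'')$ contains the factors $e(w)E_j$, and its other factors are at least 1. By (\ref{N}),
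$$e(w)N([w])=e(w)E_j\sum_uN(T_u[w])\lesssim\sum_{w''}e(ww'')N([ww''])\lesssim G.$$

Next we choose the generators so as to control their depths. A linear change of generators keeps $d$ quadratic. List the words of dimension at most $n$ in order of non-increasing length, and keep a bracket whenever it is independent of the earlier ones. This gives a basis of $U^*$, and we take the dual basis as generators. Let $r(v)$ be the length of the word chosen for $v^*$. By construction, a bracket of length $r$ is a combination of the $v^*$ with $r(v)\ge r$.

If $v'v''$ occurs in $dv$, then by (C) the class $[v'^*,v''^*]$ has a non-zero $v^*$-component. This class is a combination of brackets of length $r(v')+r(v'')$, so $r(v)\ge r(v')+r(v'')$. By induction, $\delta(v)\le r(v)-1$. If $v^*=[w]$, it follows that $E_1^{\delta(v)}\le e(w)$. Proposition 3.3 and (\ref{claim}) now give $|\lambda(F)|\lesssim G\Vol(E)$. We used only that $F$ gives a bounded homomorphism, so the statement about $k$-dilation follows too.

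Finally, let $Y$ be a wedge of spheres and let $L>0$ be arbitrary. The rational homotopy groups of $Y$ form a free graded Lie algebra on the $\alpha_i$. So $\lambda=\sum_r\lambda_r$, where $\lambda_r$ agrees with $\lambda$ on brackets of length $r$ and vanishes on the others. For each positive integer $q$, there is a smooth $Cq$-Lipschitz map $g_q:Y\to Y$ which maps each $S^{k_i}$ to itself with degree $q^{k_i}$. It multiplies a bracket of length $r$ and dimension $n$ by $q^{n+r-1}$. Take $q$ so large that $CqL\ge E_1^{-1}$, and apply the case already proved to $\lambda_r$ and $g_q\circ F$. The factor $q^{n+r-1}$ appears on both sides and cancels. Summing over $r$ finishes the proof. \endproof

\section{Lipschitz maps in a given homotopy class}

In this section we prove Theorem 2 and the corollary. Call a map $f:S_j\to Y$ \emph{pinned} if it sends the faces $x_j=0$ and $x_j=E_j$ to the basepoint. Pinned maps can be added by placing them side by side in the $x_j$ direction, which at most doubles the Lipschitz constant. Exchanging the two sheets changes the sign of the homotopy class.

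The next lemma is a form of Guth's construction with two linked tubes (\cite{G2}, Lemma 5.1), arranged so that it can be iterated.

\begin{lemma} Let $2\le j<m\le n$ and $R=[0,E_j]\times\dots\times[0,E_m]$. Suppose that $f:S_j\to Y$ is pinned, that $g:R\to Y$ sends $\partial R$ to the basepoint, and that both are $A$-Lipschitz. Then the Whitehead product of their classes is represented by a pinned $C(n)A$-Lipschitz map $S_m\to Y$.
\end{lemma}

\proof Write a point on either sheet of $S_m$ as $(x',x'')$, with $x'=(x_1,\dots,x_{j-1})$ and $x''\in R$. Let
$$\tau(x'')=\max_{j\le i\le m}|4x_i/E_i-2|-1.$$
The set $\{\tau\le0\}$ is the concentric copy of $R$ of half the size, and $\tau=1$ exactly on $\partial R$. Where $\tau\le0$, define $F$ by dilating this smaller rectangle onto $R$ and applying $g$. Where $\tau\ge0$, define $F(x',x'')=f(x',E_j\tau(x''))$, using the corresponding sheet of $S_j$.

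Both formulas give the basepoint at $\tau=0$, and the second gives the basepoint at $\tau=1$. So $F$ is a well-defined pinned map on $S_m$. The function $E_j\tau$ is 4-Lipschitz, so $F$ is $C(n)A$-Lipschitz.

The part of $S_m$ with $\tau\le0$ is $S^{j-1}\times D^{m-j+1}$. The part with $\tau\ge0$ is $D^j\times S^{m-j}$, where $D^j$ is $S_j$ cut open along the face $x_j=0$. This is the usual decomposition of $\partial(D^j\times D^{m-j+1})$. On the two parts, $F$ is the projection to the disk followed by $g$ or $f$. So $F$ represents the Whitehead product up to a sign, which we can correct by exchanging the sheets. \endproof

Now we prove Theorem 2.

\proof Fix $w=(i_1,\dots,i_r)\in W$. Put $n_0=1$ and $A_l=E_{n_{l-1}}E_{n_{l-1}+1}\cdots E_{n_l}$. This is the volume of a rectangle of dimension $k_{i_l}$ with integer sides. Each index $n_1,\dots,n_{r-1}$ is used twice, so
$$A_1\cdots A_r\sim V_w(E,1).$$

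For an integer $0\le D_l\le A_l$, we can represent $D_l\alpha_{i_l}$ by a map from this rectangle which is constant on the boundary and has Lipschitz constant $\lesssim1$. To do so, we use a fixed representative of $\alpha_{i_l}$ on $D_l$ of the unit cubes. For $l=1$, we extend by the constant map on the other sheet to get a pinned map on $S_{n_1}$. Applying Lemma 5.1 $r-1$ times, we represent $D_1\cdots D_r[w]$ by a pinned map on $S$ with Lipschitz constant $\lesssim1$.

Every integer between $0$ and $A_1\cdots A_r$ has a mixed radix expansion $\sum_{l=1}^r c_lA_1\cdots A_{l-1}$ with $0\le c_l\le A_l$. Each term is a product $D_1\cdots D_r$ of the kind just treated. So for every integer $t$ with $|t|\le V_w(E,1)$, we can represent $t[w]$ by adding a bounded number of pinned maps with Lipschitz constant $\lesssim1$.

Suppose now that the real image of $\xi$ is $\sum t_w[w]$, with $|t_w|\le V_w(E,1)$. Round each $t_w$ towards zero to an integer $t'_w$. The class $\xi-\sum t'_w[w]$ has bounded real image. Since $\pi_n(Y)$ is finitely generated, this class belongs to a fixed finite set. We represent it on a single unit cube, and add the maps representing the $t'_w[w]$. The sum represents $\xi$ and has Lipschitz constant $\lesssim 1$.

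For the last statement of the theorem, choose a word $w$ attaining the maximum, and apply the first statement with $L/C$ in place of $L$ to the class $\lfloor V_w(E,L/C)\rfloor[w]$. This coefficient is $\gtrsim V_w(E,L)$ once $LE_1$ is large enough. \endproof

To prove the corollary, let $F$ be an $L_0$-Lipschitz map in the class $\xi\ne0$, viewed as a map on $S$. It is within distance $CL_0E_1$ of the map $(t,x)\mapsto F(0,x)$, which factors through $B$ and so is null-homotopic. Sufficiently close maps to $Y$ are homotopic, and hence $L_0\gtrsim E_1^{-1}$. Thus $L=\max(L_0,E_1^{-1})\lesssim L_0$. By Theorem 1, every linear functional satisfies $|\lambda(\xi)|\le C\max_{K(E,L)}\lambda$, with $C\geq 1$ independent of $\lambda$. Since $K(E,L)$ is compact and convex, the real image of $\xi$ lies in $C\cdot K(E,L)\subset K(E,CL)$. Theorem 2 gives the opposite inequality.

\section{Targets which are not coformal}

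In this section we prove Theorems 3 and 4. For the lower bounds it is enough to write down forms, because of the following lemma.

\begin{lemma} Let $\Lambda U$ be the model of $Y$, let $\lambda\in U^n$, and let $\psi:\Lambda U\to\Omega(S)$ be bounded. Then there is a map $F:E\to Y$ with Lipschitz constant $\lesssim1$ and $|\lambda(F)|\ge|[\psi](\lambda)|$.
\end{lemma}

\proof The image of $\pi_n(Y)$ is a full lattice in $(U^n)^*$. Choose a lattice point $\xi$ at bounded distance from $[\psi]$ with $|\lambda(\xi)|\ge|[\psi](\lambda)|$. For each generator $u$ of degree $n$, add to $\psi(u)$ the constant multiple of the volume form with integral $u(\xi)-[\psi](u)$. The result is a bounded homomorphism with class $\xi$, as we see by adding the same forms to the homotopy in (A). By (A) and (B), it is homotopic to the homomorphism induced by a map. Subdividing the unit cubes of $S$ barycentrically gives a simplicial complex whose standard metric is $C(n)$-bilipschitz to $S$. So the shadowing principle applies. \endproof

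We write $dx_{[i,j]}=dx_i\wedge\dots\wedge dx_j$, where $dx_1$ now stands for $dt$. By a \emph{cutoff} in $x_i,\dots,x_j$, we mean a function of the form $\tau(x_i/E_i,\dots,x_j/E_j)$, where $\tau\ge0$ is a fixed non-zero smooth function with compact support in the open unit cube. Its derivative with respect to $x_l$ is $\lesssim E_l^{-1}$, and its average is $\sim1$.

\vskip5pt
{\bf Proof of Theorem 3}
\vskip5pt

(a) All generators have degree at least $k$, so each $T_m$ raises degree by at least $k-1$. Downward induction in (\ref{N}) gives
$$N(v^*)\lesssim\prod_{i=1}^{s}E_{n-i(k-1)},\qquad s=\Big\lfloor\frac{n-|v|}{k-1}\Big\rfloor.$$
We also have $|v|\ge k+(k-1)\delta(v)$. This is clear if $dv=0$. If $u_1\cdots u_p$ occurs in $dv$, then $p\ge2$, and by induction
$$|v|=\sum_i|u_i|-1\ge k+(k-1)\Big(1+\sum_i\delta(u_i)\Big).$$
So $s+\delta(v)\le\ell$, and Proposition 3.3 gives the bound. For sharpness, take the wedge of $S^{n-\ell(k-1)}$ with $\ell$ copies of $S^k$. Apply Theorem 2 to an invariant which is non-zero on the bracket of all the spheres in this order.

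(b) Generators of degree $n$ have depth at most 1, and the others have depth 0. Every $T_m$ takes values in degree $n$. For $|v|<n$, the number $\lambda(T_mv^*)$ vanishes unless $v$ occurs in $d\lambda$. So Proposition 3.3 gives $|\lambda(F)|\lesssim E_j\Vol(E)$.

For the lower bound, let $v$ be a generator of degree $j$ occurring in $d\lambda$. The partial derivative $P=\sum_{|u|=n}\lambda(u^*)P_{uv}$ is non-zero and has degree $n-j+1$. Choose a monomial $m=\prod u_i^{e_i}$ occurring in $P$. Partition the coordinates $x_j,\dots,x_n$ into blocks, assigning $e_i$ blocks of size $|u_i|$ to $u_i$. Let $a(u_i)$ be the sum of the volume forms of its blocks, and let $a$ vanish on the other generators. Then $a(m)=\pm(\prod e_i!)\,dx_{[j,n]}$. Any other monomial of the same degree contains another generator or a higher power of some $u_i$, so $a$ kills it. Thus $a(P)$ is a fixed non-zero multiple of $dx_{[j,n]}$.

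Let $\tau$ be a cutoff in $x_j,\dots,x_n$, and let $\gamma=E_j\tau\,dx_{[1,j-1]}\in\I$. Put $\beta(v)=d\gamma$, and let $\beta$ vanish on the other generators. Then $\psi=a+\beta$ is a bounded homomorphism: all generators go to closed forms, and for $|u|=n$ the form $\psi(du)$ vanishes because it has degree $n+1$. Equation (\ref{eta}) reads $d\eta_v=-a(P)$. By Proposition 3.2 and Stokes' theorem,
$$|[\psi](\lambda)|=\Big|\int_S\eta_v\wedge d\gamma\Big|=\Big|\int_Sa(P)\wedge\gamma\Big|\sim E_j\Vol(E).$$
Lemma 6.1 finishes the proof. \qed

\vskip5pt
{\bf Proof of Theorem 4}
\vskip5pt

Consider the model with generators $u_3,u_5,u_6,u_8,u_{10},u_{17}$, where the subscript is the degree. The first four are closed, and
$$du_{10}=u_3u_8+u_5u_6,\qquad du_{17}=u_3u_5u_{10}.$$
We have $d^2=0$ because $u_3^2=u_5^2=0$.

Let $H$ be the quotient of the rational algebra $\Lambda(u_3,u_5,u_6,u_8)$ by $u_3u_8+u_5u_6$ and all elements of degree greater than 18. By Sullivan's realization theorem \cite{S}, there is a formal simply connected finite complex with rational cohomology $H$. Let $Y$ be a compact manifold with boundary homotopy equivalent to it. In degrees at most 8, the algebra $\Lambda(u_3,u_5,u_6,u_8)$ has basis $1,u_3,u_5,u_6,u_8,u_3u_5$, and the annihilator of $u_3u_8+u_5u_6$ is spanned by $u_3u_5$. So the map from our model to $H\otimes\R$ which kills $u_{10}$ and $u_{17}$ is an isomorphism on cohomology through degree 18. Hence our model is the model of $Y$ for $n=17$. We take $\lambda=u_{17}$.

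First we prove the two upper bounds. The generators $u_{10}$ and $u_{17}$ have depths 1 and 2. We have $N(u_{17}^*)=1$, $N(u_{10}^*)=E_{10}$, and $N(u_i^*)\lesssim E_8E_{10}$ for $i\le8$. So Proposition 3.3 gives $|\lambda(F)|\lesssim E_8E_{10}\Vol(E)$.

Now take a second model, with closed generators $u_3,u_5,u_6$ and further generators $u_{13},u_{17}$ satisfying
$$du_{13}=-u_3u_5u_6,\qquad du_{17}=-u_5u_{13}.$$
It maps to the first model by sending $u_{13}$ to $u_3u_{10}$ and each other generator to the one with the same name. The composition with $F^*\mu$ is bounded, and by (A) its invariant on $u_{17}$ is still $\lambda(F)$. In this model $u_{13}$ and $u_{17}$ have depths 1 and 2, $N(u_{13}^*)=E_{13}$, and $N(u_i^*)\lesssim E_6E_{13}$ for $i\le6$. So $|\lambda(F)|\lesssim E_6E_{13}\Vol(E)$.

Next we prove the lower bound. Put $A=\min(E_8E_{10},E_6E_{13})$. Choose cutoffs $\tau,\tilde\tau,\tau_0$ in $x_{10},x_{11},x_{12}$ such that $\tilde\tau=1$ on the support of $d\tau$, while $\tau=1$ and $\tilde\tau=0$ on the support of $\tau_0$. For instance, $\tau$ can be a bump with a flat top, $\tilde\tau$ can be supported in a shell, and $\tau_0$ can be supported near the center. Choose cutoffs $\chi,\tilde\chi,\chi_0$ in $x_{13},\dots,x_{17}$ with the same properties, and a cutoff $\kappa$ in $x_6,\dots,x_9$. Define closed forms on $B$ by
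$$a_3=E_{10}\,d\tau\wedge dx_{[8,9]}+\tau_0\,dx_{[10,12]},\qquad a_5=E_{13}\,d\chi\wedge dx_{[6,9]}+\chi_0\,dx_{[13,17]},$$
and define forms in $\I$ by
$$\gamma=\frac{A}{E_{13}}\kappa\tau\tilde\chi\,dx_{[1,5]},\qquad \gamma'=\frac{A}{E_{10}}\kappa\tilde\tau\chi\,dx_{[1,7]},\qquad \sigma=A\kappa\tau\chi\,dx_{[1,9]}.$$
The conditions on the supports give
\begin{equation}\label{ex}
a_3\wedge\gamma'+a_5\wedge\gamma=A\kappa\,(\chi\,d\tau+\tau\,d\chi)\wedge dx_{[1,9]}=d\sigma.
\end{equation}
Differentiating, we get $a_3\wedge d\gamma'+a_5\wedge d\gamma=0$. So there is a homomorphism $\psi$ with reduced values, given by
$$u_3\mapsto a_3,\quad u_5\mapsto a_5,\quad u_6\mapsto d\gamma,\quad u_8\mapsto d\gamma',\quad u_{10}\mapsto0,\quad u_{17}\mapsto0.$$
The forms $a_3$ and $a_5$ have norm $\lesssim 1$. Only derivatives with respect to $x_l$ with $l\ge6$ contribute to $d\gamma$, so $\|d\gamma\|\lesssim A/(E_6E_{13})\le1$. In the same way, $\|d\gamma'\|\lesssim A/(E_8E_{10})\le1$. Thus $\psi$ is bounded.

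Write $\eta_i$ for $\eta_{u_i}$. The equations (\ref{eta}) include
$$d\eta_{10}=-a_3\wedge a_5,\qquad d\eta_8=\eta_{10}\wedge a_3,\qquad d\eta_6=\eta_{10}\wedge a_5.$$
The forms $\eta_6,\eta_8,\eta_{10}$ have odd degree. By Proposition 3.2, Stokes' theorem and (\ref{ex}),
$$[\psi](\lambda)=\int_S\big(\eta_8\wedge d\gamma'+\eta_6\wedge d\gamma\big)=\int_S\eta_{10}\wedge d\sigma=-\int_Sa_3\wedge a_5\wedge\sigma.$$
The first summands of $a_3$ and $a_5$ have zero product with $\sigma$. So $|[\psi](\lambda)|=A\int_S\kappa\tau_0\chi_0\sim A\Vol(E)$, and Lemma 6.1 gives the lower bound.

Finally, let $T$ be large, and consider three ellipses indexed by $c=1,2,3$. They have $E_i=1$ for $i\le7$, $E_i=T$ for $8\le i\le12$, and $E_i=T^c$ for $i\ge13$. Use the same $L$ for all three. The values $f_c$ of a maximum of monomials with positive coefficients satisfy $f_2^2\le f_1f_3$. But the values of $A$ are $T$, $T^2$ and $T^2$, so the values $M_c$ of $M(E,L)$ satisfy $M_2^2\sim T\,M_1M_3$. Letting $T\to\infty$ proves the last statement. \qed

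\section{Application to the $k$-dilation of maps between ellipses}

We now prove Theorem 5. As in \cite{G1} and \cite{G2}, we compose $\Phi$ with a map from $E'$ that has a large invariant. We need an invariant for which the same word attains the maximum in Theorem 1 on every ellipse.

\proof We may assume that $D\ne0$, so that $\Dil_k(\Phi)>0$. Let $Y$ be the wedge of spheres of dimensions $k_l=s_l-s_{l-1}+1\ge k$, for $l=1,\dots,r$. Its rational homotopy Lie algebra embeds in the free associative algebra on symbols $X_1,\dots,X_r$. Up to sign, $\alpha_i$ goes to $X_i$ and Whitehead products go to graded commutators. Let $\lambda$ be the coefficient of $X_1X_2\cdots X_r$. It equals $\pm1$ on the bracket of $w_0=(1,\dots,r)$, and $n_l(w_0)=s_l+1$.

When we expand a bracket $[w]$, each new letter is placed at the left or right end of the preceding product. So if $\lambda([w])\ne0$, then $w$ is a rearrangement of $w_0$, and for each $l$ its first $l$ letters form an interval $\{p+1,\dots,p+l\}$. It follows that
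$$n_l(w)=s_{p+l}-s_p+1\le s_l+1=n_l(w_0).$$
Hence $V_w\le V_{w_0}$ for every such word, on every ellipse.

For large $L$, Theorem 2 gives a smooth $L$-Lipschitz map $F:E'\to Y$ with $|\lambda(F)|\gtrsim V_{w_0}(E',L)$. The composition $F\circ\Phi$ has invariant $D\lambda(F)$ and $k$-dilation at most $L^k\Dil_k(\Phi)$. By Theorem 1,
$$|D|\,V_{w_0}(E',L)\lesssim V_{w_0}(E,L)\,\Dil_k(\Phi)^{\frac{n+r-1}{k}}.$$
The ratio $V_{w_0}(E',L)/V_{w_0}(E,L)$ is comparable to $Q_{s_1+1}\cdots Q_{s_{r-1}+1}Q_1\cdots Q_n$. For each $n$ there are only finitely many choices of $Y$, so the constant depends only on $n$. \endproof

\end{document}
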